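\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb{Z}_{p}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Stable Turing patterns and $p$-adic FitzHugh-Nagumo systems]{Stable Turing patterns and exact discretization for the $p$-adic FitzHugh-Nagumo system on the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear dynamics of the FitzHugh-Nagumo system on the $p$-adic unit ball. For every odd prime $p$, we prove that the linear Turing conditions alone imply the existence of many exponentially stable stationary patterns. For $p=2$ this implication is false in general, and true under an explicit extra inequality. We also prove a strong form of the conjecture that the discrete patterns converge to the continuous ones: from an explicit level on, the discrete and continuous systems have the same global attractor.
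\end{abstract}

\maketitle

\section{Introduction}

The FitzHugh-Nagumo equations couple an activator $u$ with cubic kinetics to a linear inhibitor $v$. They come from the theory of nerve conduction, and they are also a standard model for Turing's mechanism of pattern formation. Chac\'{o}n-Cort\'{e}s, Garcia-Bibiano and Z\'{u}\~{n}iga-Galindo \cite{CGZ} posed them on a hierarchical medium, the ring $\Zp$ of $p$-adic integers:
\begin{equation}
\left\{
\begin{array}{l}
\partial_{t}u=\mu u-u^{3}-v-\Lambda u,\\[4pt]
\partial_{t}v=\gamma(u-\delta v-\beta)-d\Lambda v,\qquad x\in\Zp,\ t>0.
\end{array}
\right.  \label{FN}
\end{equation}
Here $\Lambda=\boldsymbol{D}_{0}^{\alpha}-\lambda$ is the Vladimirov operator of order $\alpha>0$ on $\Zp$, the numbers $\mu,\beta$ are real, and $\gamma,\delta,d$ are positive. Restricting (\ref{FN}) to functions on the finite tree $G_{L}=\Zp/p^{L}\Zp$ gives the discrete system of level $L$,
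\begin{equation}
\left\{
\begin{array}{l}
\dot u_{I}=\mu u_{I}-u_{I}^{3}-v_{I}-(A_{L}^{\alpha}u)_{I},\\[4pt]
\dot v_{I}=\gamma(u_{I}-\delta v_{I}-\beta)-d(A_{L}^{\alpha}v)_{I},\qquad I\in G_{L}.
\end{array}
\right.  \label{FNL}
\end{equation}

The main results of \cite{CGZ}, Theorems 4.1 and 5.1 there, give six conditions under which a homogeneous steady state is linearly Turing unstable. The patterns in those theorems are growing solutions of the linearized equations, so the existence of patterns for the nonlinear system is left open. The same paper conjectures that the patterns of (\ref{FNL}) converge, in a sense it does not specify, to those of (\ref{FN}). We address both problems.

First, for odd $p$, the same six conditions imply that (\ref{FN}) has at least $p^{p^{n-1}}$ nonconstant, exponentially stable stationary solutions, where $n\geq1$ is an explicit unstable level; see Theorem \ref{ThmA}. No parameter is assumed to be small, large, or near a bifurcation. The set on which the activator is high can be prescribed freely, provided that its density in each ball of level $n-1$ lies in a certain interval of length $1/3$. The restriction on $p$ cannot be dropped. For $p=2$ the conclusion holds under an extra inequality, which covers the case $\beta=0$ simulated in \cite{CGZ}. But there is an open set of parameters where the six conditions hold and every stationary solution is unstable; see Theorem \ref{ThmC}.

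Second, for every $p$, the conjectured convergence holds and is reached at a finite level; see Theorem \ref{ThmB}. Systems (\ref{FN}) and (\ref{FNL}) have the same global attractor for all $L\geq L_{\ast}$, with $L_{\ast}$ explicit. Hence they have the same stationary solutions, periodic solutions and connecting orbits. For $d\geq2$ and $\beta=0$, the level $L_{\ast}$ is the smallest possible. Moreover, every solution of (\ref{FN}) is exponentially asymptotic to a solution of one fixed discrete system.

Turing instability on networks goes back to Othmer and Scriven \cite{OS}; see \cite{NM} for clustering and multistability, and \cite{CN} for FitzHugh-Nagumo kinetics. Linear criteria for $p$-adic systems appear in \cite{Z2}, \cite{Z3}. Two earlier works are closest to ours. Mizuguchi and Sano \cite{MS} studied two-cluster states of globally coupled activator-inhibitor units, and found that stability confines the proportion of the clusters to a range. Global coupling corresponds to a tree with one level, and our density interval is a hierarchical counterpart of that range. Z\'{u}\~{n}iga-Galindo \cite{Z1} treated a scalar bistable $p$-adic equation with an integrable kernel. He obtained stationary solutions with arbitrary interfaces for sufficiently strong reaction, and convergence of the discretizations on bounded time intervals. For the approximation of spectra, see \cite{BD}. The classical tools that we use are credited where they appear.

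Sections \ref{S2} and \ref{S3} contain the notation and the facts we need about $\Lambda$. Section \ref{S4} treats the Cauchy problem and constructs the stable patterns. Section \ref{S5} compares the discrete and continuous systems. Section \ref{S6} is devoted to $p=2$.

\section{\label{S2}$p$-Adic analysis: basic notions}

A general reference is \cite{VVZ}. We write $|\cdot|_{p}$ for the $p$-adic norm, and $dx$ for the Haar measure of mass one on $\Zp$. Functions are real-valued unless we say otherwise. The scalar product and norm of $L^{2}(\Zp)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_{2}$.

\subsection{Balls and test functions}

A \emph{ball of level} $k\geq0$ is a set $I+p^{k}\Zp$ with $I\in\Zp$. There are $p^{k}$ of them, and each splits into $p$ balls of level $k+1$. Let $\D_{k}$ be the algebra of functions that are constant on every ball of level $k$. The union of the $\D_{k}$ is the space of test functions, which is dense in $L^{2}(\Zp)$. Clearly
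\begin{equation}
\|\varphi\|_{\infty}\leq p^{k/2}\|\varphi\|_{2}\quad\text{for }\varphi\in\D_{k}.  \label{sup}
\end{equation}

\subsection{Averaging operators}

Put $\tau_{y}\varphi(x)=\varphi(x+y)$. The orthogonal projection onto $\D_{k}$ is the average $E_{k}\varphi=p^{k}\int_{p^{k}\Zp}\tau_{y}\varphi\,dy$. We have $E_{k}(\tau_{y}\varphi-\varphi)=0$ for $y\in p^{k}\Zp$. Expanding the square gives
\begin{equation}
p^{k}\int_{p^{k}\Zp}\|\tau_{y}\varphi-\varphi\|_{2}^{2}\,dy=2\|(1-E_{k})\varphi\|_{2}^{2}.  \label{var}
\end{equation}
Let $W_{0}=\D_{0}$. For $k\geq1$, let $W_{k}$ be the orthogonal complement of $\D_{k-1}$ in $\D_{k}$; its dimension is $(p-1)p^{k-1}$. Then $L^{2}(\Zp)=\bigoplus_{k\geq0}W_{k}$.

\section{\label{S3}The Vladimirov operator on the unit ball}

\subsection{Spectrum}

On test functions,
\begin{equation}
\Lambda\varphi(x)=\frac{p^{\alpha}-1}{1-p^{-\alpha-1}}\int_{\Zp}\frac{\varphi(x)-\varphi(y)}{|x-y|_{p}^{\alpha+1}}\,dy.  \label{Lambda}
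\end{equation}
For $k\geq1$, the complexification of $W_{k}$ is spanned by the Kozyrev wavelets whose supports are the balls of level $k-1$. By \cite{Ko} and \cite[Section 3.3]{CGZ}, $\Lambda$ acts on $W_{k}$ as multiplication by $\kappa_{k}$, where
\begin{equation*}
\kappa_{0}=0,\qquad\kappa_{k}=p^{k\alpha}-\lambda\quad(k\geq1),\qquad\lambda=\frac{(p-1)p^{\alpha}}{p^{\alpha+1}-1}.
\end{equation*}
These numbers are strictly increasing, and $\Lambda$ extends to a nonnegative self-adjoint operator. If $\varphi\in\D_{k}$, $k\geq1$, then $\Lambda\varphi-\kappa_{k}\varphi\in\D_{k-1}$. Therefore
\begin{equation}
\Lambda\varphi(x)-\Lambda\varphi(x')=\kappa_{k}\big(\varphi(x)-\varphi(x')\big)  \label{sib}
\end{equation}
whenever $x,x'$ lie in the same ball of level $k-1$.

\subsection{The matrices $A_{L}^{\alpha}$}

As in \cite{CGZ}, $A_{L}^{\alpha}$ is defined as the matrix of the restriction of $\Lambda$ to $\D_{L}$. Its eigenvalues are thus exactly $\kappa_{0},\dots,\kappa_{L}$. By (\ref{Lambda}), its rows have sum zero, and its entry at $I\neq J$ is $-p^{-L}\kappa_{1}|I-J|_{p}^{-\alpha-1}$, which is negative. The formula printed in \cite[Section 5.2]{CGZ} has $p^{-L/2}$ in place of $p^{-L}$. We follow the definition by restriction, since with the printed factor all nonzero eigenvalues would diverge as $L\to\infty$.

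\section{\label{S4}Stable patterns of the FitzHugh-Nagumo system on $\Zp$}

\subsection{Homogeneous states and the Turing conditions}

We put
\begin{equation*}
m(\kappa)=\kappa+\frac{\gamma}{\gamma\delta+d\kappa},\qquad m_{k}=m(\kappa_{k}),\qquad s_{k}=\gamma\delta+d\kappa_{k},\qquad b=\frac{\beta}{\delta}.
\end{equation*}
In particular $m_{0}=1/\delta$ and $s_{0}=\gamma\delta$. The homogeneous steady states $(u_{0},v_{0})$ are given by
\begin{equation}
u_{0}^{3}+(m_{0}-\mu)u_{0}=b,\qquad v_{0}=(u_{0}-\beta)/\delta.  \label{hom}
\end{equation}
Fix one, and set $a=\mu-3u_{0}^{2}$. On $W_{k}\times W_{k}$, the linearization of (\ref{FN}) is given by a $2\times2$ matrix with trace $a-\kappa_{k}-s_{k}$ and determinant $Q(\kappa_{k})$, where
\begin{equation*}
Q(\kappa)=d\kappa^{2}-(da-\gamma\delta)\kappa+\gamma(1-a\delta)=(\gamma\delta+d\kappa)\big(m(\kappa)-a\big).
\end{equation*}
The conditions of \cite[Theorem 4.1]{CGZ} are: (1) $a<\gamma\delta$; (2) $a\delta<1$; (3) $da>\gamma\delta$; (4) $a>0$; (5) $Q$ has two distinct real roots; (6) some $\kappa_{k}$ lies strictly between them. Together they are equivalent to
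\begin{equation}
\min_{k\geq1}m_{k}<a<\min\{\gamma\delta,\,1/\delta\}.  \tag{T}
\end{equation}
Indeed, (1), (2) and (6) give (T). Conversely, (T) gives (1), (2), (4), and $Q(\kappa_{k})<0<Q(0)$ for some $k\geq1$, whence (3), (5) and (6). Under (T), the number of unstable modes is the sum of $\dim W_{k}$ over the $k$ with $m_{k}<a$. This number is finite, although it is stated to be infinite in \cite{CGZ}.

We assume (T) in the rest of this section and in Section \ref{S5}. It implies $\mu>0$ and $d>1$.

\subsection{The Cauchy problem}

Let $H=L^{2}(\Zp)\times L^{2}(\Zp)$ and $H_{L}=\D_{L}\times\D_{L}$. For $z=(u,v)$ we write
\begin{equation*}
\|z\|^{2}=\|u\|_{2}^{2}+\gamma^{-1}\|v\|_{2}^{2},\qquad\|z\|_{\infty}^{2}=\sup_{x}\big(u(x)^{2}+\gamma^{-1}v(x)^{2}\big).
\end{equation*}
A \emph{solution} of (\ref{FN}) is a function in $C([0,\infty);H)\cap C((0,\infty);C(\Zp)^{2})$ that satisfies the equations, paired with any test function, for $t>0$.

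\begin{proposition}
\label{Prop}For each $z\in H$ there is a unique solution $S(t)z$ with initial datum $z$. The space $H_{L}$ is invariant, and on it $S(t)$ is the flow of (\ref{FNL}). There are a constant $C_{0}$ and a continuous function $C(t)$, $t>0$, such that for all $z,z'\in H$ and $L\geq0$,
\begin{align}
\|S(t)z\|^{2}&\leq e^{-\gamma\delta t}\|z\|^{2}+C_{0},  \label{E1}\\
\|S(t)z-S(t)z'\|&\leq e^{\mu t}\|z-z'\|,  \label{E2}\\
\|(1-E_{L})S(t)z\|&\leq e^{(\mu-\kappa_{L+1})t}\|(1-E_{L})z\|,  \label{E3}\\
\|S(t)z-S(t)z'\|_{\infty}&\leq C(t)\|z-z'\|.  \label{E4}
\end{align}
\end{proposition}

\begin{proof}
We first take data in some $H_{k}$. Since $\D_{k}$ is an algebra preserved by $\Lambda$, system (\ref{FN}) restricts to an ordinary differential equation on $H_{k}$. Its solutions satisfy
\begin{equation*}
\frac12\frac{d}{dt}\|z\|^{2}\leq\mu\|u\|_{2}^{2}-\|u\|_{2}^{4}-\delta\|v\|_{2}^{2}+|\beta|\|v\|_{2}\leq\frac{\gamma\delta}{2}\big(C_{0}-\|z\|^{2}\big),
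\end{equation*}
with $C_{0}$ independent of $k$. So they are global and obey (\ref{E1}).

The difference $w=(w_{1},w_{2})$ of two solutions $(u,v)$ and $(u',v')$ solves
\begin{equation}
\partial_{t}w_{1}=(\mu-q-\Lambda)w_{1}-w_{2},\qquad\partial_{t}w_{2}=\gamma w_{1}-(\gamma\delta+d\Lambda)w_{2},  \label{diff}
\end{equation}
where $q=u^{2}+uu'+u'^{2}\geq0$. Hence
\begin{equation}
\frac12\frac{d}{dt}\|w\|^{2}\leq\mu\|w\|^{2}-\langle\Lambda w_{1},w_{1}\rangle-\gamma^{-1}\langle\Lambda w_{2},w_{2}\rangle,  \label{energy}
\end{equation}
which gives (\ref{E2}). Suppose that the second solution is the translate of the first by some $y\in p^{L}\Zp$. Then $E_{L}w=0$ at all times, so the right side of (\ref{energy}) is at most $(\mu-\kappa_{L+1})\|w\|^{2}$. Integrating in $t$, averaging over $y$ and using (\ref{var}), we get (\ref{E3}).

Next regard (\ref{diff}) as a linear system for the values of $(w_{1},\gamma^{-1/2}w_{2})$ on $G_{k}$. Its coefficient matrix $X(t)$ satisfies $X_{ii}\leq B_{ii}$, and $|X_{ij}|\leq B_{ij}$ for $i\neq j$, where
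\begin{equation*}
B=\begin{bmatrix}\mu-A_{k}^{\alpha}&\sqrt{\gamma}\\ \sqrt{\gamma}&-dA_{k}^{\alpha}\end{bmatrix}.
\end{equation*}
By the comparison principle for cooperative linear systems, the vector of absolute values at time $t$ is bounded entrywise by $e^{tB}$ applied to that vector at time $0$. On $W_{j}\times W_{j}$ the operator $B$ is symmetric and at most $\mu+\sqrt{\gamma}-\kappa_{j}$. By (\ref{sup}), estimate (\ref{E4}) follows with
\begin{equation*}
C(t)=e^{(\mu+\sqrt{\gamma})t}\sum_{j\geq0}p^{j/2}e^{-\kappa_{j}t}<\infty.
\end{equation*}

For general $z\in H$, (\ref{E2}) and (\ref{E4}) show that $S(t)E_{k}z$ converges as $k\to\infty$, in $C([0,T];H)$ and in $C([\epsilon,T];C(\Zp)^{2})$, for all $0<\epsilon<T$. The limit is a solution, and it inherits the four estimates. Finally, the difference $w$ of any two solutions satisfies
\begin{equation*}
\frac12\frac{d}{dt}\|E_{k}w\|^{2}\leq\mu\|E_{k}w\|^{2}-\langle qw_{1},E_{k}w_{1}\rangle\qquad(t>0).
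\end{equation*}
We integrate over $[\epsilon,t]$, let $k\to\infty$, use $q\geq0$, and let $\epsilon\to0$. Gronwall's inequality then gives uniqueness.
\end{proof}

Estimate (\ref{E3}) is an analogue, inside each small ball, of the homogenization by large diffusion of Conway, Hoff and Smoller \cite{CHS}.

\subsection{Stationary solutions}

By (\ref{E3}), a stationary solution $(U,V)$ lies in $H_{L}$ as soon as $\kappa_{L+1}>\mu$. Put $\Sigma=\gamma\delta+d\Lambda$. Eliminating the inhibitor, as in \cite{KM}, we find that the stationary solutions are given by the test functions $U$ such that
\begin{equation}
U^{3}-\mu U+m(\Lambda)U=b,\qquad\text{with }V=\gamma\Sigma^{-1}(U-\beta).  \label{stat}
\end{equation}
We call a stationary solution $Z$ \emph{exponentially stable} if there are $\epsilon,C,\nu>0$ such that
\begin{equation*}
\|z-Z\|<\epsilon\quad\Longrightarrow\quad\|S(t)z-Z\|_{\infty}\leq Ce^{-\nu t}\|z-Z\|\quad\text{for }t\geq1.
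\end{equation*}
The interval $0\leq t\leq1$ is controlled by (\ref{E2}).

Let $n$ be the smallest index at which $m_{k}$ attains its minimum. By (T), $n\geq1$. Since $m$ is convex, $m_{0}>m_{1}>\dots>m_{n}$. We set
\begin{equation*}
c=\sqrt{(\mu-m_{n})/3},\qquad K=m_{0}-m_{n}>0,\qquad F(u)=u^{3}-3c^{2}u.
\end{equation*}
From (T) and (\ref{hom}) we obtain
\begin{equation}
m_{n}<s_{0},\qquad|u_{0}|<c,\qquad|b-Ku_{0}|=|F(u_{0})|<2c^{3}.  \label{cons}
\end{equation}

\begin{lemma}
\label{LemStab}A stationary solution $(U,V)$ with $|U|>c$ everywhere is exponentially stable.
\end{lemma}

\begin{proof}
The linearization $\mathcal{L}$ is given by (\ref{diff}) with $q=3U^{2}$. Choose $L$ with $\kappa_{L+1}>\mu$. Then $U\in\D_{L}$, so $\mathcal{L}$ commutes with $E_{L}$. By (\ref{energy}), $e^{t\mathcal{L}}$ decays exponentially on the orthogonal complement of $H_{L}$.

On $H_{L}$ we use quadratic forms, in the manner usual for skew-gradient systems; cf.\ \cite{Ya}. Put $J=\Lambda+3U^{2}-\mu$. The hypothesis means that $3U^{2}-\mu>-m_{n}$ everywhere. An eigenvalue $\rho$, with complex eigenvector $(w_{1},w_{2})$, satisfies
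\begin{equation*}
\rho w_{1}=-Jw_{1}-w_{2},\qquad\rho w_{2}=\gamma w_{1}-\Sigma w_{2}.
\end{equation*}
Pair the first equation with $w_{1}$ and the second with $\gamma^{-1}w_{2}$, conjugate the second result, and add:
\begin{equation*}
\rho\|w_{1}\|_{2}^{2}+\bar{\rho}\gamma^{-1}\|w_{2}\|_{2}^{2}=-\langle Jw_{1},w_{1}\rangle-\gamma^{-1}\langle\Sigma w_{2},w_{2}\rangle.
\end{equation*}
If $\rho$ is not real, the imaginary part gives $\|w_{1}\|_{2}^{2}=\gamma^{-1}\|w_{2}\|_{2}^{2}$. The real part then gives $2\operatorname{Re}\rho\leq m_{n}-s_{0}<0$.

A real number $\rho\geq0$ is an eigenvalue if and only if the symmetric operator
\begin{equation}
\mathcal{T}(\rho)=\rho+J+\gamma(\rho+\Sigma)^{-1}  \label{Trho}
\end{equation}
is singular on $\D_{L}$. But $\mathcal{T}(\rho)$ is strictly greater than the operator that acts on each $W_{k}$ as multiplication by
\begin{equation*}
\rho+\kappa_{k}-m_{n}+\frac{\gamma}{\rho+s_{k}}=\frac{\rho^{2}+(s_{k}+\kappa_{k}-m_{n})\rho+s_{k}(m_{k}-m_{n})}{\rho+s_{k}}\geq0.
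\end{equation*}
So there is no such eigenvalue. We conclude that $\|e^{t\mathcal{L}}\|\leq Me^{-2\nu t}$ on $H$, for some $M\geq1$ and $\nu>0$.

Now let $w(t)=S(t)z-(U,V)$. By density we may assume that $z$ is a pair of test functions. Then
\begin{equation*}
\dot w=\mathcal{L}w-\big((3U+w_{1})w_{1}^{2},\,0\big).
\end{equation*}
Suppose $\|w\|\leq\epsilon_{1}$ on $[0,T]$, with $T\geq1$. By (\ref{E4}), $\|w\|_{\infty}\leq C(1)\epsilon_{1}$ on $[1,T]$. We fix $\epsilon_{1}$ so small that the nonlinear term then has norm at most $(\nu/M)\|w\|$ on $[1,T]$. Duhamel's formula, Gronwall's inequality and (\ref{E2}) give
\begin{equation*}
\|w(t)\|\leq Me^{\mu}e^{-\nu(t-1)}\|w(0)\|\qquad(1\leq t\leq T).
\end{equation*}
If $Me^{\mu}\|w(0)\|<\epsilon_{1}$, then $\|w\|$ never reaches $\epsilon_{1}$, and this bound holds for all $t\geq1$. A further use of (\ref{E4}) gives the decay in the supremum norm.
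\end{proof}

\begin{theorem}
\label{ThmA}Assume the Turing conditions (T).

\begin{enumerate}
\item Let $r\in\mathbb{R}$, and let $P$ be a union of balls of level $n$, with local density $\theta=E_{n-1}1_{P}$. Suppose that
\begin{equation}
|b-Kcr|<2c^{3}\qquad\text{and}\qquad\frac{1+r}{3}\leq\theta(x)\leq\frac{2+r}{3}\quad\text{for all }x.  \label{window}
\end{equation}
Then (\ref{FN}) has exactly one stationary solution $(U,V)$ with $U>c$ on $P$ and $U<-c$ outside $P$. It belongs to $H_{n}$ and is exponentially stable.

\item If $p$ is odd, then (\ref{FN}) has at least $p^{p^{n-1}}$ nonconstant, exponentially stable stationary solutions. So does (\ref{FNL}) for every $L\geq n$.

\item The conclusion of (2) also holds for $p=2$ if $|b|<2c^{3}+Kc/2$, and in particular if $\beta=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $R=m(\Lambda)-m_{n}$. This operator is nonnegative, and (\ref{stat}) reads
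\begin{equation}
F(U)+RU=b.  \label{FR}
\end{equation}
Since $R$ vanishes on $W_{n}$, we have $R=RE_{n-1}$ on $\D_{n}$. On $\D_{n-1}$, its eigenvalues $e_{k}=m_{k}-m_{n}$ satisfy $K=e_{0}>e_{1}>\dots>e_{n-1}>0$. So $R$ is invertible there, and evaluation on each $W_{j}$ shows that
\begin{equation*}
R^{-1}=\frac1K+\sum_{k=0}^{n-2}\Big(\frac{1}{e_{k+1}}-\frac{1}{e_{k}}\Big)(1-E_{k})\qquad\text{on }\D_{n-1}.
\end{equation*}
The coefficients are positive, and $(1-E_{k})\varphi\geq0$ at a maximum point of $\varphi$. Hence
\begin{equation}
(R^{-1}\varphi)(x)\geq\varphi(x)/K\quad\text{at every maximum point }x\text{ of }\varphi\in\D_{n-1},  \label{max}
\end{equation}
and the reverse inequality holds at every minimum point. This is an instance of the fact that the inverse of a strictly ultrametric matrix is a diagonally dominant Stieltjes matrix \cite{MMS}.

The cubic $F$ maps each of the intervals $[c,2c]$ and $[-2c,-c]$ increasingly onto $[-2c^{3},2c^{3}]$. Let $\phi_{+}$ and $\phi_{-}$ be the respective inverses, extended continuously to $\mathbb{R}$ by constants. For $h\in\D_{n-1}$ define
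\begin{equation*}
U_{h}=1_{P}\,\phi_{+}(h)+(1-1_{P})\,\phi_{-}(h)\in\D_{n}.
\end{equation*}
The map $h\mapsto b-RU_{h}$ sends $\D_{n-1}$ continuously into a bounded subset of itself. By Brouwer's theorem it has a fixed point $h$. With $h_{0}=b-Kcr$, the fixed point equation becomes
\begin{equation}
R^{-1}(h-h_{0})=cr-\theta\phi_{+}(h)-(1-\theta)\phi_{-}(h).  \label{fix}
\end{equation}

We claim that $|h|<2c^{3}$. Suppose that $h(x)\geq2c^{3}$ at a maximum point $x$. Since $h_{0}<2c^{3}$, the left side of (\ref{fix}) is positive at $x$, by (\ref{max}). At $x$ we have $\phi_{+}(h)=2c$ and $\phi_{-}(h)=-c$, so the right side is $c(r+1-3\theta(x))\leq0$. This is a contradiction. Likewise, if $h(x)\leq-2c^{3}$ at a minimum point, then the left side is negative, while the right side is $c(r+2-3\theta(x))\geq0$. The claim follows.

Consequently $F(U_{h})=h=b-RU_{h}$, with $U_{h}>c$ on $P$ and $U_{h}<-c$ outside $P$. This proves existence, and Lemma \ref{LemStab} gives stability. If $U$ and $U'$ are two solutions with these signs, then (\ref{FR}) yields
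\begin{equation*}
\langle F(U)-F(U'),U-U'\rangle=-\langle R(U-U'),U-U'\rangle\leq0.
\end{equation*}
Since $F$ is strictly increasing on $(c,\infty)$ and on $(-\infty,-c)$, we get $U=U'$.

(2) Take $r=u_{0}/c$. By (\ref{cons}), the first condition in (\ref{window}) holds and $|r|<1$. The closed interval $[\frac{1+r}{3},\frac{2+r}{3}]$ lies in $(0,1)$ and has length $1/3\geq1/p$. So it contains a fraction $j/p$ with $1\leq j\leq p-1$. In each of the $p^{n-1}$ balls of level $n-1$, choose any $j$ balls of level $n$, and let $P$ be the union of all the chosen balls. This can be done in $\binom{p}{j}^{p^{n-1}}\geq p^{p^{n-1}}$ ways. By (1), the choices give distinct nonconstant stable solutions. They lie in $H_{n}$, so they are also stable stationary solutions of (\ref{FNL}) for $L\geq n$.

(3) The hypothesis allows us to choose $|r|\leq1/2$ with $|b-Kcr|<2c^{3}$. The interval then contains $1/2$, and we argue as in (2) with $j=1$.
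\end{proof}

\begin{remark}
If the density $\theta$ is a constant in $(0,1)$, then (\ref{window}), for some $r$, is also necessary for the existence of such a solution in $H_{n}$. Indeed, $h=F(U)$ belongs to $\D_{n-1}$ by (\ref{FR}). Each of its values is taken by $F$ both on $(c,\infty)$ and on $(-\infty,-c)$. Hence $|h|<2c^{3}$ and $c<|U|<2c$. For $r=c^{-1}\int U\,dx$ we obtain $b-Kcr=\int h\,dx$ and $3\theta-2<r<3\theta-1$.
\end{remark}

\section{\label{S5}Discrete and continuous FitzHugh-Nagumo systems}

\subsection{Global attractors}

We use the following standard theorem \cite[Chapter I]{Te}. Suppose that a continuous semigroup on a Banach space has a bounded absorbing set, and that its time-one map sends bounded sets to relatively compact sets. Then it has a \emph{global attractor}, that is, a compact invariant set attracting all bounded sets. The attractor is the union of the bounded trajectories defined for all $t\in\mathbb{R}$.

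Our semigroup has an absorbing ball by (\ref{E1}). By (\ref{E1}) and (\ref{E3}), the image of a bounded set under $S(1)$ is bounded and, for large $L$, uniformly as close as we wish to the finite-dimensional space $H_{L}$. So this image is relatively compact. Therefore (\ref{FN}) has a global attractor $\mathfrak{A}\subset H$, and (\ref{FNL}) has a global attractor $\mathfrak{A}_{L}\subset\mathfrak{A}\cap H_{L}$. By (\ref{E4}), the attraction also holds in the supremum norm.

\subsection{The level of exact discretization}

We define
\begin{equation*}
N=\max\{k:m_{k}<\mu\},\qquad
L_{\ast}=\begin{cases}N&\text{if }d\geq2,\\ \max\{k:\kappa_{k}\leq\mu\}&\text{if }1<d<2.\end{cases}
\end{equation*}
Then $1\leq n\leq N\leq L_{\ast}$, and none of these numbers depends on $\beta$.

\begin{theorem}
\label{ThmB}Assume the Turing conditions (T), and let $p$ be any prime.

\begin{enumerate}
\item For every $L\geq N$, systems (\ref{FN}) and (\ref{FNL}) have the same stationary solutions. There are at most $3^{p^{N}}$ of them.

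\item $\mathfrak{A}_{L}=\mathfrak{A}$ for every $L\geq L_{\ast}$.

\item If $\beta=0$, some stationary solution lies outside $H_{N-1}$. Thus, for $\beta=0$ and $d\geq2$, we have $\mathfrak{A}_{L}=\mathfrak{A}$ if and only if $L\geq N$.

\item There are a level $L$ and a number $\nu>0$ with the following property. For every $z\in H$ there is a solution $z_{\ast}$ of (\ref{FNL}), defined for all large $t$, such that $\|S(t)z-z_{\ast}(t)\|_{\infty}=O(e^{-\nu t})$.

\item If $S(t)z$ tends to an exponentially stable stationary solution $Z$, then the discrete solution $S(t)E_{L}z$ tends to the same $Z$ for all large $L$, and
\begin{equation*}
\lim_{L\to\infty}\ \sup_{t\geq1}\|S(t)E_{L}z-S(t)z\|_{\infty}=0.
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $z(t)=(u,v)$, $t\in\mathbb{R}$, be a bounded trajectory. If $\kappa_{L+1}>\mu$, we apply (\ref{E3}) on $[t-T,t]$ and let $T\to\infty$. This shows that $z(t)\in H_{L}$ for all $t$, and it proves (2) when $d<2$.

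To go lower we remove one level at a time. Suppose that the trajectory lies in $H_{k}$ with $k>N$, so that $m_{k}\geq\mu$. Fix $x,x'$ in the same ball of level $k-1$, and put
\begin{equation*}
\omega=u(x,t)-u(x',t),\qquad\zeta=\frac{v(x,t)-v(x',t)}{s_{k}},\qquad\psi=\omega-\zeta.
\end{equation*}
These functions of $t$ are bounded, by (\ref{sup}). From (\ref{sib}) we get
\begin{equation}
\dot\omega=(\mu-\kappa_{k}-q)\omega-s_{k}\zeta,\qquad\dot\zeta=\frac{\gamma}{s_{k}}\omega-s_{k}\zeta,  \label{pair}
\end{equation}
where $q=u(x,t)^{2}+u(x,t)u(x',t)+u(x',t)^{2}\geq\omega^{2}/4$. Equivalently,
\begin{equation}
\dot\psi=-(m_{k}-\mu+q)\,\omega,\qquad\dot\zeta=\frac{\gamma}{s_{k}}\psi-\Big(s_{k}-\frac{\gamma}{s_{k}}\Big)\zeta.  \label{pair2}
\end{equation}
If $\omega=\zeta=0$ for all such $x,x'$, then the trajectory lies in $H_{k-1}$.

(1) For a stationary solution, $\dot\psi=0$ forces $\omega=0$, and then (\ref{pair}) gives $\zeta=0$. By descending induction, the solution lies in $H_{N}$. On $\D_{N}$, equation (\ref{stat}) expresses each $U_{I}^{3}$, $I\in G_{N}$, as an affine function of the $p^{N}$ unknowns. The quotient of the polynomial ring by these equations is therefore spanned by the monomials with all exponents at most $2$. The number of solutions is at most the dimension of this quotient, hence at most $3^{p^{N}}$.

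(2) Let $d\geq2$. Since $m_{N}<\mu\leq m_{N+1}$,
\begin{equation*}
0<m_{N+1}-m_{N}=(\kappa_{N+1}-\kappa_{N})\Big(1-\frac{\gamma d}{s_{N}s_{N+1}}\Big).
\end{equation*}
Thus $s_{k}^{2}>\gamma d\geq2\gamma$ for every $k>N$. Put $Y=\sup_{t}|\psi|$. Because $\zeta$ is bounded on $\mathbb{R}$, variation of constants in the second equation of (\ref{pair2}) gives
\begin{equation*}
\sup_{t}|\zeta|\leq\vartheta Y,\qquad\vartheta=\frac{\gamma}{s_{k}^{2}-\gamma}<1.
\end{equation*}
Suppose that $Y>0$. After interchanging $x$ and $x'$ if necessary, there is a time $t_{0}$ with $\sigma:=\psi(t_{0})-\vartheta Y>0$. Whenever $\psi(t)\geq\psi(t_{0})$, we have $\omega(t)\geq\sigma$, and so $\dot\psi(t)\leq-\sigma^{3}/4$. It follows that
\begin{equation*}
\psi(t)\geq\psi(t_{0})+\sigma^{3}(t_{0}-t)/4\qquad\text{for all }t\leq t_{0},
\end{equation*}
which contradicts boundedness. Hence $Y=0$ and $\omega=\zeta=0$. By descending induction, every bounded trajectory on $\mathbb{R}$ lies in $H_{N}$. It is then a trajectory of (\ref{FNL}) for every $L\geq N$, so $\mathfrak{A}\subset\mathfrak{A}_{L}$.

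(3) Let $B_{1},B_{2}$ be distinct balls of level $N$ inside one ball of level $N-1$. The function $U=\sqrt{\mu-m_{N}}\,(1_{B_{1}}-1_{B_{2}})$ is a nonzero element of $W_{N}$, and $U^{3}=(\mu-m_{N})U$. So it solves (\ref{stat}) with $b=0$.

(4) We use the Lyapunov-Perron method from the theory of inertial manifolds; cf.\ \cite{FST}. Let $M=2+\sup_{(u,v)\in\mathfrak{A}}\|u\|_{\infty}$. Let $\mathcal{N}$ be the reaction term of (\ref{FN}) with $u^{3}$ truncated to $[-M^{3},M^{3}]$. It maps each $H_{L}$ into itself, and it has a global Lipschitz constant $\ell$ on $H$. Put $\mathcal{B}=\operatorname{diag}(\Lambda,d\Lambda)$. The spectrum of $\mathcal{B}$ has $O(\log X)$ points in $[0,X]$. So there is a $\nu>0$ at distance at least $4\ell$ from it. Choose $L$ with $\kappa_{L+1}\geq\mu+\nu$.

Given $z\in H$, write $z(t)=S(t)z=(u,v)$. Choose $T>0$ such that $\|u(t)\|_{\infty}\leq M-1$ for $t\geq T$. Let $\mathcal{Y}$ be the Banach space of continuous maps $y:[T,\infty)\to H_{L}$ with finite norm $\sup_{t}e^{\nu t}\|y(t)\|$. For $y\in\mathcal{Y}$ set
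\begin{equation*}
\Phi_{y}(t)=E_{L}\big[\mathcal{N}(E_{L}z(t)+y(t))-\mathcal{N}(z(t))\big].
\end{equation*}
By (\ref{E3}), $\Phi_{y}\in\mathcal{Y}$, and the map $y\mapsto\Phi_{y}$ has Lipschitz constant $\ell$. Let $\Pi$ be the spectral projection of $\mathcal{B}$ for $(\nu,\infty)$, and consider the equation
\begin{equation*}
y(t)=\int_{T}^{t}e^{-(t-s)\mathcal{B}}\,\Pi\Phi_{y}(s)\,ds-\int_{t}^{\infty}e^{-(t-s)\mathcal{B}}(1-\Pi)\Phi_{y}(s)\,ds.
\end{equation*}
Each of the two integral operators has norm at most $1/(4\ell)$ on $\mathcal{Y}$. So the right side is a contraction, and it has a fixed point $y$. Then $\dot y=-\mathcal{B}y+\Phi_{y}$, and $z_{\ast}=E_{L}z+y$ solves $\dot z_{\ast}=-\mathcal{B}z_{\ast}+\mathcal{N}(z_{\ast})$ in $H_{L}$. The first component of $z_{\ast}$ is bounded by $M-1+p^{L/2}\|y(t)\|$, which is less than $M$ for large $t$. For such $t$, the function $z_{\ast}$ solves (\ref{FNL}). Finally, $\|z(t)-z_{\ast}(t)\|=O(e^{-\nu t})$ by (\ref{E3}), and (\ref{E4}) gives the same rate in the supremum norm.

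(5) Let $\epsilon,C$ be the stability constants of $Z$, and let $0<\eta<\epsilon$. Choose $T$ with $\|S(T)z-Z\|<\eta$. By (\ref{E2}), $\|S(T)E_{L}z-Z\|<\eta$ for all large $L$. Then both solutions tend to $Z$, and for $t\geq T+1$ they differ by at most $2C\eta$ in the supremum norm. On $[1,T+1]$, their difference tends to zero uniformly as $L\to\infty$, by (\ref{E4}).
\end{proof}

\begin{remark}
The patterns simulated in \cite{CGZ} are described there as traveling waves. In the literal sense, (\ref{FN}) has no moving waves. Suppose that a solution has the form $z(t)=\tau_{y(t)}z(0)$, for an arbitrary function $y:[0,\infty)\to\Zp$. Then $\|(1-E_{L})z(t)\|$ is constant, so by (\ref{E3}) it is zero when $\kappa_{L+1}>\mu$. An element of $H_{L}$ has finitely many translates, and continuity in $t$ forces $z$ to be stationary.
\end{remark}

\section{\label{S6}Turing patterns for $p=2$}

\subsection{Explicit patterns}

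The simulations in \cite{CGZ} use $p=2$, $\beta=0$ and $d=10$. For $p=2$ and $\beta=0$, the patterns of Theorem \ref{ThmA}(3) can be written down. On each ball of level $n-1$, let $U$ be $\sqrt{\mu-m_{n}}$ on one half and $-\sqrt{\mu-m_{n}}$ on the other. Then $U\in W_{n}$ solves (\ref{stat}), with $V=\gamma U/s_{n}$. Under (T), all these $2^{2^{n-1}}$ solutions are exponentially stable. For $d=10$, Theorem \ref{ThmB} also shows that the discrete system has the full attractor of (\ref{FN}) exactly when $L\geq N$.

\subsection{Turing instability without a stable steady state}

\begin{theorem}
\label{ThmC}Let $p=2$ and $\alpha\geq9$. There is a nonempty open set of parameters $(\mu,\beta,\gamma,\delta,d)$ for which:

\begin{enumerate}
\item the homogeneous steady state is unique and satisfies (T);

\item system (\ref{FN}) has exactly two other stationary solutions;

\item all three stationary solutions are unstable, for (\ref{FN}) and for (\ref{FNL}) with any $L\geq1$.
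\end{enumerate}
\end{theorem}

\begin{proof}
The substitution $\tilde t=\kappa_{1}t$, $u=\kappa_{1}^{1/2}\tilde u$, $v=\kappa_{1}^{3/2}\tilde v$ preserves the form of (\ref{FN}). It replaces $\Lambda$ by $\Lambda/\kappa_{1}$, and the parameters by
\begin{equation*}
\big(\mu/\kappa_{1},\ \beta/\kappa_{1}^{1/2},\ \gamma/\kappa_{1}^{2},\ \delta\kappa_{1},\ d\big).
\end{equation*}
Since $\kappa_{2}>2^{\alpha}\kappa_{1}$, we may therefore assume that $\kappa_{1}=1$ and $\kappa_{2}>512$. We take
\begin{equation*}
\mu=366,\qquad\gamma=7820,\qquad\delta=\frac{1}{1955},\qquad d=7816,\qquad\beta=18810\,\delta.
\end{equation*}
Then $s_{0}=4$, $s_{1}=7820$, $m_{0}=1955$ and $m_{1}=2$. Also $m_{k}>512>\mu$ for $k\geq2$, so $N=1$.

Equation (\ref{hom}) is $u_{0}^{3}+1589u_{0}=18810$. Its only real root is $u_{0}=11$. Thus $a=3$, and (T) reads $2<3<4$. This proves (1).

By Theorem \ref{ThmB}(1), every stationary solution has $U=\xi+\eta\chi$, where $\xi,\eta\in\mathbb{R}$, and $\chi$ equals $1$ on $2\mathbb{Z}_{2}$ and $-1$ on $1+2\mathbb{Z}_{2}$. For $\eta\neq0$, the components of (\ref{stat}) in $W_{1}$ and $W_{0}$ are
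\begin{equation*}
3\xi^{2}+\eta^{2}=364,\qquad\xi^{3}+3\xi\eta^{2}+1589\xi=18810.
\end{equation*}
Eliminating $\eta$ gives
\begin{equation}
0=8\xi^{3}-2681\xi+18810=(\xi-10)(8\xi^{2}+80\xi-1881).  \label{cubic}
\end{equation}
The inequality $3\xi^{2}\leq364$ implies $|\xi|<11.1$, and then $8\xi^{2}+80\xi<1874$. So $\xi=10$ and $\eta=\pm8$. This proves (2).

At the homogeneous state, the linearization on $H_{1}$ has a positive eigenvalue, because $Q(\kappa_{1})<0$. At the other two states, $3U^{2}-\mu=126\pm480\chi$. In the basis $1,\chi$ of $\D_{1}$, the operator (\ref{Trho}) is
\begin{equation*}
\mathcal{T}(\rho)=\begin{bmatrix}
\rho+126+\dfrac{7820}{\rho+4}&\pm480\\[8pt]
\pm480&\rho+127+\dfrac{7820}{\rho+7820}
\end{bmatrix}.
\end{equation*}
We have $\det\mathcal{T}(6)<914\cdot134-480^{2}<0$, while $\det\mathcal{T}(\rho)\to+\infty$ as $\rho\to\infty$. So the linearization on $H_{1}$ has a real eigenvalue $\rho>6$. By Lyapunov's instability theorem, all three states are unstable for the ordinary differential equation on the invariant space $H_{1}$. They are then unstable in $H$ and in every $H_{L}$, $L\geq1$. This proves (3).

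The three roots of (\ref{cubic}) are real and simple, and the conditions used above on the roots and on the parameters are strict inequalities. Hence the argument applies to all nearby parameter values.
\end{proof}

Theorems \ref{ThmA} and \ref{ThmC} together show that the Turing conditions guarantee a stable stationary pattern, for all orders $\alpha$ and all parameter values, if and only if $p$ is odd.

\end{document}
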